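\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\cE{{\cal E}}
\def\cK{{\cal K}}
\def\cT{{\cal T}}
\def\cB{{\cal B}}
\def\Var{{\rm Var}}
\def\Av{{\rm Av}}
\def\prf{\noindent{\bf Proof. }}
\def\qed{\hspace{.1in}{$\blacksquare$}\medskip}

\title{On Periodic Orbits and Non-Gibbs Stationary Measures of Homogeneous Stochastic Ising Models on Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Glauber dynamics for shift-invariant, finite range interactions on a finitely generated group. On $\ZZ$ and $\ZZ^2$, free energy arguments show that stationary measures are Gibbs and that periodic orbits are constant. We prove that both statements fail on every group containing a free subsemigroup on two generators, hence on every solvable group of exponential growth. On a lamplighter group they fail for an explicit nearest neighbor Ising model with couplings of constant modulus. They also fail for a model which has a unique Gibbs measure and a spectral gap, and in which all shift-invariant laws converge exponentially fast. The models satisfy an $\ell^2$ weak coupling condition that implies ergodicity under subexponential growth. The case of $\ZZ^d$, $d\geq 3$, is not settled here.
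\end{abstract}
\tableofcontents

\section{Introduction}
Let $G$ be a finitely generated group with identity $e$, and $I$ a finite set. We let $V=G\times I$ be the set of {\em sites} and $\Omega=\{-1,1\}^V$. The group acts on $V$, hence on $\Omega$, by left multiplication. For $f:\Omega\to\RR$ and $x\in V$ set
$$\partial_x f(\sigma)=\tfrac12\big(f(\sigma^{x,+})-f(\sigma^{x,-})\big),\qquad |\nabla f|^2=\sum_x(\partial_xf)^2,$$
where $\sigma^{x,\pm}$ is $\sigma$ with the spin at $x$ replaced by $\pm1$. A function is {\em local} if it depends on finitely many spins.

Let $H$ be the formal sum of all the translates of a local function, and let $h_x=-\partial_xH$ be the {\em local field} at $x$. Fix {\em clock rates} $r_{(g,i)}=r_i\in[1,2]$. A {\em homogeneous stochastic Ising model} is the Markov semigroup $(P_t)$ with generator
\begin{equation}
\label{gen}
Lf=\sum_x r_x(\tanh h_x-\sigma_x)\,\partial_xf .
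\end{equation}
This is the heat bath Glauber dynamics. Its flip rates $c_x=\frac{r_x}{2}(1-\sigma_x\tanh h_x)$ are shift-invariant, of finite range and bounded away from zero. A probability $\mu$ is {\em Gibbs} if, for every $x$, the conditional mean of $\sigma_x$ given the other spins is $\tanh h_x$. Gibbs measures are exactly the reversible measures of $(P_t)$ (see \cite{Lig}, Chapter IV).

In a finite system, the relative entropy with respect to the Gibbs measure is a strict Lyapunov function for the flow $\nu\mapsto\nu P_t$. A classical problem is to decide what remains of this gradient-like picture in infinite volume. Is every stationary measure Gibbs? Are periodic orbits impossible? Does uniqueness of the Gibbs measure imply {\em ergodicity}, that is, convergence of $\nu P_t$ to the same limit for all $\nu$?

For shift-invariant measures on $\ZZ^d$ the answers are positive, because the free energy per site decreases (Holley \cite{Hol}). Shriver \cite{Shr} extended this, for nearest neighbor interactions, to a class of groups that includes the amenable ones. For general measures, Holley and Stroock \cite{HS} proved that stationary measures are Gibbs on $\ZZ$ and $\ZZ^2$, and Jahnel and K\"oppl \cite{JK} excluded periodic orbits on these two lattices. Marcovici and Taati \cite{MT} proved ergodicity on $\ZZ^d$ when a Bernoulli measure is stationary. For $d\geq3$ the general problem is recorded in \cite{Lig}, Problem IV.7.1, and in \cite{MT}, Question 1. The periodic particle systems of \cite{JKu} do not satisfy detailed balance.

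Here we settle the three questions for homogeneous models on amenable groups, the class on which free energy per site makes sense as it does on $\ZZ^d$. In this generality all three answers are negative. Call a model {\em oscillating} if it has a nonconstant periodic orbit $\nu_t=\nu_0P_t$ whose time average is a stationary measure that is not Gibbs.

\paragraph{Theorem A}
\begin{description}
\item[(i)] For $q$ large, the lamplighter group $\FF_2^{2q}\wr\ZZ$ has a Cayley graph carrying an oscillating homogeneous nearest neighbor model, with one spin per vertex, no external field, unit clock rates and couplings of constant modulus.
\item[(ii)] The same group carries an oscillating homogeneous model, with two spins per vertex and pair interactions, which has a unique Gibbs measure. This measure has a spectral gap and attracts all shift-invariant laws exponentially fast.
\item[(iii)] Every finitely generated group containing a free subsemigroup on two generators carries an oscillating homogeneous model.
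\item[(iv)] All these models are {\em weakly coupled} (Hypothesis \ref{hyp}). A finitely generated group which is elementary amenable or linear is virtually nilpotent if and only if all its weakly coupled homogeneous models are ergodic.
\end{description}

As far as we know, no homogeneous finite range model with positive rates on an amenable group was known to violate any of the three properties. Our method needs exponential growth. By $(iv)$ it cannot give a counterexample on $\ZZ^d$.

The linear phenomenon underlying the proof goes back to Jenkins \cite{Jen}: if $G$ contains a free subsemigroup on two generators, a self-adjoint element of $\ell^1(G)$ can have non-real spectrum. Our interactions are small on $\ell^2$, which makes the local fields nearly deterministic at all times. On $\ell^\infty$ they amplify a periodic signal traveling down a tree. The errors of the mean field approximation are amplified as well, and we cancel them by a fixed point argument on the boundary data.

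Section \ref{sec:ex} describes the models in $(i)$ and $(ii)$. Section \ref{sec:prelim} introduces weak coupling and its consequences, and Section \ref{sec:tree} contains the fixed point argument. Assertions $(i)$ and $(ii)$ are proved in Section \ref{sec:lamp}, and $(iii)$ and $(iv)$ in Section \ref{sec:free}.

\section{Motivating examples}
\label{sec:ex}
\subsection{Two models on a lamplighter group}
Let $F=\FF_2^{2q}$, $b=|F|$ and
$$Q(u)=\sum_{i=1}^q u_{2i-1}u_{2i},\qquad \chi(u)=(-1)^{Q(u)}.$$
The bilinear form $[u,v]=Q(u+v)+Q(u)+Q(v)$ is non degenerate. Hence the matrix $(\chi(u+v))_{u,v\in F}$ has orthogonal rows and norm $\sqrt b$. In other words, $Q$ is a bent function \cite{Rot}.

The group $G=F\wr\ZZ$ consists of pairs $(\xi,k)$, where $\xi:\ZZ\to F$ has finite support and $k\in\ZZ$ is the {\em height}. The product is $(\xi,k)(\xi',k')=(\xi+\xi'_{\cdot-k},k+k')$. This group is metabelian, hence amenable. It is generated by the elements $s_u=(u\delta_0,1)$, $u\in F$, and
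$$(\xi,k)s_u=(\xi+u\delta_k,k+1).$$
The Cayley graph is a Diestel--Leader graph (see \cite{Woe}). Its edges split into complete bipartite graphs, which we call {\em blocks}. A block is obtained by fixing $k$ and $(\xi_j)_{j\neq k}$. It has $b$ {\em lower} vertices at height $k$ and $b$ {\em upper} vertices at height $k+1$, both indexed by $\xi_k$. Each vertex is lower in one block and upper in another. Consider
\begin{equation}
\label{Hlamp}
H=-\frac4b\sum_{g\in G}\sum_{u\in F}\chi(u)\,\alpha_g\,\beta_{gs_u}
\end{equation}
in the following two cases.

\begin{example}{\bf [One spin per vertex]}
\label{ex1}
{\rm $I=\{1\}$, $r_1=1$ and $\alpha_g=\beta_g=\sigma_{g,1}$.}
\end{example}

\begin{example}{\bf [Two spins per vertex]}
\label{ex2}
{\rm $I=\{1,2\}$, $r_1=1$, $r_2=2$, $\alpha_g=\sigma_{g,2}+\sigma_{g,1}$ and $\beta_g=\sigma_{g,2}-\sigma_{g,1}$.}
\end{example}

\subsection{The mean field picture}
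This subsection is heuristic and is not used in the proofs. In Example \ref{ex1}, magnetize the upper vertices of a block according to one row of $(\chi(u+v))$. By orthogonality, exactly one lower vertex feels a field. Repeating this produces a magnetization supported on a $b$-ary tree, whose amplitude at height $k$ should obey
$$\dot m_k=-m_k+\tanh\Big(4m_{k+1}+\frac4b\,m_{k-1}\Big).$$
The interaction is symmetric, but for large $b$ this chain is almost one-directional. A small signal of angular frequency $2$ is multiplied by about $4/|1+2i|>1$ at each step down. Thus a faint oscillation far away can maintain an oscillation of order one at the origin.

In Example \ref{ex2} the two spins of a vertex receive the same signal and pass it on with opposite signs. A static signal cancels. An oscillating one does not, because the clock rates differ.

\section{Hypotheses, Notation, and Preliminaries}
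\label{sec:prelim}
A {\em driven system} consists of a finite set of sites, a Hamiltonian $H$ on these sites, clock rates in $[1,2]$, and continuous $\pi$-periodic external fields $\lambda_x(t)$. Its generator $L_t$ is (\ref{gen}) with $h_x$ replaced by $h_x+\lambda_x(t)$.

The transition matrix over one period has positive entries. Hence there is a unique $\pi$-periodic family of laws $(\nu_t)$ solving the forward equation. We call it the {\em periodic regime}. It depends continuously on $\lambda$, inherits the symmetries of the system, and is the limit as $s\to-\infty$ of the process started at time $s$ from any configuration. Since $L_t\sigma_x=r_x(\tanh(h_x+\lambda_x)-\sigma_x)$,
\begin{equation}
\label{mean}
\nu_t(\sigma_x)=(R_{r_x}p_x)(t),\qquad p_x(t):=\nu_t\big(\tanh(h_x+\lambda_x(t))\big),
\end{equation}
where $(R_rp)(t)=\int_0^\infty re^{-rs}p(t-s)\,ds$.

\subsection{Weak coupling}
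Let $D(\sigma)$ be the symmetric matrix $D_{xy}=\partial_xh_y$. The next condition applies to driven systems and, with $\lambda=0$, to infinite models.

\begin{hypothesis}[weak coupling]
\label{hyp}
There are constants $B$ and $\kappa\leq e^{-B}/10$ such that $|h_x(\sigma)+\lambda_x(t)|\leq B$ and $\|D(\sigma)\|_{\ell^2\to\ell^2}\leq\kappa$ for all $x,\sigma,t$.
\end{hypothesis}
In particular $|\nabla h_x|\leq\kappa$.

\begin{lemma}
\label{poincare}
Consider a weakly coupled driven system.
\begin{description}
\item[(i)] The matrix $M_{xy}=\partial_x\tanh(h_y+\lambda_y)$ has norm at most $2\kappa$.
\item[(ii)] The transition operators satisfy $|\nabla P_{s,t}f|^2\leq e^{-(t-s)}P_{s,t}|\nabla f|^2$ for $s\leq t$.
\item[(iii)] Let $\nu$ be the law at any time of the process started from a deterministic configuration, or of the periodic regime. Then $\Var_\nu(f)\leq8\,\nu(|\nabla f|^2)$.
\end{description}
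\end{lemma}
The proof, given in the appendix, is a discrete version of the argument of Bakry and \'Emery \cite{BE}. For Gibbs measures, functional inequalities under operator norm conditions are known in sharper forms \cite{BB,EKZ,AJ,Wang}. We need one that holds away from equilibrium.

\begin{proposition}
\label{conv}
Consider a weakly coupled homogeneous model on $G$.
\begin{description}
\item[(i)] If $G$ has subexponential growth, the model is ergodic.
\item[(ii)] If $G$ is amenable, $\nu,\nu'$ are shift-invariant and $f$ is local, then
$$|\nu P_tf-\nu'P_tf|\leq2|I|^{1/2}e^{-t/2}\Delta(f),\qquad\Delta(f):=\sum_x\|\partial_xf\|_\infty.$$
\end{description}
\end{proposition}
\prf
Dynamics in finite volumes with frozen boundary spins are weakly coupled and converge to $(P_t)$. So Lemma \ref{poincare} $(ii)$ holds for $P_t$. Let $U$ be the set of sites within word distance $R$ of the support of $f$. The standard finite speed of propagation estimate (a consequence of \cite{Lig}, Theorem I.3.9) gives $\sum_{x\notin U}\|\partial_xP_tf\|_\infty\leq e^{Ct-R}\Delta(f)$, where $C$ depends only on the model.

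Fix the spins outside $U$ and extend $P_tf$ to a multi-affine function on $[-1,1]^U$. Its gradient at any point is an average of the vectors $(\partial_xP_tf(\sigma))_{x\in U}$, and the cube has diameter $2|U|^{1/2}$. Therefore
\begin{equation}
\label{osc}
\sup P_tf-\inf P_tf\leq2|U|^{1/2}e^{-t/2}\sup|\nabla f|+2e^{Ct-R}\Delta(f).
\end{equation}
For $(i)$ take $R=(C+1)t$ and let $t\to\infty$. For $(ii)$ apply (\ref{osc}) to the average $f_A$ of the translates of $f$ by the elements of a finite set $A\subset G$. One has $\Delta(f_A)\leq\Delta(f)$ and $|\nabla f_A|\leq|A|^{-1/2}\Delta(f)$. Along a right F\o lner sequence $\limsup|U|/|A|\leq|I|$. Then let $R\to\infty$.
\qed

\subsection{Passing to infinite volume}
The {\em restriction} of a homogeneous model to a finite set $\Lambda\subset G$ is obtained by keeping only the terms of $H$ whose spins all lie in $\Lambda\times I$. For a continuous $\pi$-periodic function $p$, we let $\|p\|$ be its supremum norm and $\Pi p$ its orthogonal projection on the span of $\cos2t$ and $\sin2t$. Note that $\|\Pi p\|\leq2\|p\|$.

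\begin{lemma}
\label{limit}
Let $\Lambda_N$ be finite sets increasing to $G$. Drive the restriction to $\Lambda_N$ by fields $\lambda^N$ such that, for each $x$, $\lambda^N_x=0$ for $N$ large. Assume that for some site $o$ the functions defined in (\ref{mean}) satisfy $\|\Pi p^N_o\|\geq1/12$ for all $N$. Then the model is oscillating.
\end{lemma}
\prf
Let $f$ be local. For $N$ large the periodic regime satisfies
\begin{equation}
\label{forward}
\nu_t^N(f)-\nu_s^N(f)=\int_s^t\nu^N_r(Lf)\,dr .
\end{equation}
By Ascoli's theorem and a diagonal argument, a subsequence converges on local functions, uniformly in time, to a weakly continuous $\pi$-periodic family $(\nu_t)$ satisfying (\ref{forward}). Local functions form a core, so the equation extends to the domain of the generator. For $f$ in this domain $r\mapsto\nu_r(P_{t-r}f)$ has zero derivative. Thus $\nu_t=\nu_sP_{t-s}$. With $\phi=\tanh h_o$, the function $t\mapsto\nu_t(\phi)$ has a nonzero first harmonic.

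The measure $\bar\nu=\frac1\pi\int_0^\pi\nu_s\,ds$ is stationary. The probability $\nu'=\frac1\pi\int_0^\pi(1+\cos2s)\nu_s\,ds$ has a density $\rho\leq2$ with respect to $\bar\nu$. If $\bar\nu$ were Gibbs, $(P_t)$ would be a self-adjoint contraction semigroup on $L^2(\bar\nu)$. Then $\nu'(P_t\phi)=\bar\nu(\rho P_t\phi)$ would converge as $t\to\infty$, by the spectral theorem. But
$$\nu'(P_t\phi)=\frac1\pi\int_0^\pi(1+\cos2s)\,\nu_{s+t}(\phi)\,ds$$
is periodic and nonconstant.
\qed

\section{Amplification along a Tree}
\label{sec:tree}
Let $\cE$ be the Banach space of continuous functions $p:\RR\to\RR$ with $p(t+\pi/2)=-p(t)$. Their Fourier series involve only the functions $e^{2ijt}$ with $j$ odd. Let $\cK$ be one of the operators
$$\cK_1=4R_1,\qquad\cK_2=4(R_2-R_1).$$
It has norm at most $8$ on $\cE$. It is compact, since $(R_rp)'=r(p-R_rp)$. It multiplies $e^{2ijt}$ by
$$k(j)=\frac4{1+2ij},\quad\mbox{respectively}\quad k(j)=\frac{8ij}{(2+2ij)(1+2ij)}.$$
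In both cases
\begin{equation}
\label{gain}
|k(\pm1)|\geq5/4,\qquad|k(j)|\leq2/|j| .
\end{equation}
So $\cK$ expands the first harmonic and contracts all the others.

Let $\cT$ be a finite tree with root $o$. For $z\in\cE^{\cT}$ we let $\Av_vz$ be the average of $z_y$ over the children $y$ of $v$, with $\Av_vz=0$ if $v$ is a leaf. Operators on $\cE$ act on $\cE^\cT$ coordinatewise. Set $\delta=1/150$.

\begin{lemma}
\label{linear}
There is a continuous map $\varepsilon\mapsto z$ from $\{\varepsilon\in\cE^\cT:\max_v\|\varepsilon_v\|\leq\delta\}$ to $\cE^\cT$, with relatively compact range, such that $\max_v\|z_v\|\leq1/5$, $\Pi z_o=\frac1{10}\cos2t$, and
\begin{equation}
\label{lineq}
z_v=\Av_v\,\cK(z+\varepsilon)\quad\mbox{whenever $v$ is not a leaf.}
\end{equation}
\end{lemma}
\prf
We construct the first harmonics starting from the root, and the other harmonics starting from the leaves.

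Set $\Pi z_o=\frac1{10}\cos2t$ and, for each child $y$ of $v$, $\Pi z_y=\cK^{-1}\Pi z_v-\Pi\varepsilon_y$. The inverse is taken on the range of $\Pi$. By (\ref{gain}), $\|\Pi z_y\|\leq\frac45\|\Pi z_v\|+2\delta$. Hence $\|\Pi z_v\|\leq\frac1{10}+10\delta$ for all $v$.

Write $p^\perp=p-\Pi p$. Set $z_v^\perp=0$ at the leaves and $z_v^\perp=\Av_v\cK(z^\perp+\varepsilon^\perp)$ elsewhere. Let $\|\cdot\|_2$ be the $L^2$ norm for the uniform probability on a period. If $p\in\cE$ and $\Pi p=0$, then (\ref{gain}) gives
$$\|\cK p\|_2\leq\tfrac23\|p\|_2,\qquad\|\cK p\|\leq\Big(\sum_{|j|\geq3,\ j\ {\rm odd}}\frac4{j^2}\Big)^{1/2}\|p\|_2\leq\tfrac53\|p\|_2 .$$
By induction $\|z_v^\perp\|_2\leq2\delta$, and then $\|z^\perp_v\|\leq5\delta$. Thus $\|z_v\|\leq\frac1{10}+15\delta=\frac15$.

Equation (\ref{lineq}) holds because $\cK$ commutes with $\Pi$. The map is affine and continuous. Its range is relatively compact because $\Pi$ and $\cK$ are compact.
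\qed

\begin{proposition}
\label{fixed}
Let ${\cal C}=\{\lambda\in\cE^\cT:\max_v\|\lambda_v\|\leq9\}$. Let $\lambda\mapsto p$ be a continuous map from ${\cal C}$ to $\cE^\cT$ such that, for all $\lambda$ and $v$, $\|p_v\|\leq1$ and
\begin{equation}
\label{approx}
\big\|p_v-\tanh(\Av_v\cK p+\lambda_v)\big\|\leq1/300 .
\end{equation}
Then there exists $\lambda\in{\cal C}$, vanishing except at the leaves, for which $\|\Pi p_o\|\geq1/12$.
\end{proposition}
The point is that the tolerance in (\ref{approx}) does not depend on the tree.

\medskip
\prf
Given $\lambda\in{\cal C}$, let $y_v=\Av_v\cK p+\lambda_v$. Let $\varepsilon_v\in\cE$ be the pointwise truncation of $p_v-y_v$ to $[-\delta,\delta]$, and let $z$ be given by Lemma \ref{linear}. Define
$$\Psi(\lambda)_v=z_v-\Av_v\cK p .$$
Then $\Psi$ is continuous, maps ${\cal C}$ into itself and has relatively compact range. By Schauder's theorem it has a fixed point $\lambda$.

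At this point $y=z$. Using (\ref{approx}) and $|\tanh s-s|\leq|s|^3/3$, we get
$$\|p_v-y_v\|\leq\frac1{300}+\frac1{375}<\delta .$$
So the truncation has no effect and $p=z+\varepsilon$. By (\ref{lineq}), $\lambda_v=z_v-\Av_v\cK p=0$ unless $v$ is a leaf. Finally $\|\Pi p_o\|\geq\frac1{10}-2\delta>\frac1{12}$.
\qed

\section{The Lamplighter Models}
\label{sec:lamp}
\subsection{Oscillation}
\begin{theorem}
\label{thm:lamp}
For $b$ large, Examples \ref{ex1} and \ref{ex2} are weakly coupled and oscillating.
\end{theorem}
\prf
The local fields have the form $h_{g,i}=h_g^\uparrow\pm h_g^\downarrow$, where
$$h_g^\uparrow=\frac4b\sum_u\chi(u)\beta_{gs_u},\qquad h_g^\downarrow=\frac4b\sum_u\chi(u)\alpha_{gs_u^{-1}} .$$
So $|h_x|\leq16$. The operator $(Af)(g)=\frac4b\sum_u\chi(u)f(gs_u)$ is a direct sum over blocks, and has norm $4/\sqrt b$ on $\ell^2(G)$. The linear maps $\sigma\mapsto\alpha$ and $\sigma\mapsto\beta$ have norm at most $\sqrt2$. Hence $\|D\|\leq16/\sqrt b$. For $b$ large, Hypothesis \ref{hyp} thus holds with $B=25$ for the model, and for its restrictions driven by fields bounded by $9$.

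{\em A change of signs.} Multiply the spins at $(\xi,k)$ by $\prod_j\chi(\xi_j)$. This leaves the spins at $e$ unchanged. In each block, the coupling between the lower vertex indexed by $u$ and the upper vertex indexed by $v$ becomes
$$\frac4b\,\chi(u+v)\chi(u)\chi(v)=\frac4b(-1)^{[u,v]}.$$
We use the new variables for the rest of the proof. For $N\geq1$ let
\begin{align*}
\Lambda_N&=\{(\xi,k):|k|\leq N,\ {\rm supp}\,\xi\subset[-N,N-1]\},\\
S_k&=\{(\xi,k)\in\Lambda_N:\xi_j=0\mbox{ for all }j\geq k\}.
\end{align*}
The graph induced on $\Lambda_N$ is a union of blocks, and $e\in S_0$. Let $\cT$ be the path $0,1,\ldots,N$ rooted at $0$. Given $\lambda\in{\cal C}$, drive the restriction to $\Lambda_N$ by applying the field $\lambda_k$ to all the spins of $S_k$, $0\leq k\leq N$. Let $(\nu_t)$ be the periodic regime.

{\em Symmetries.} The system is invariant under the global spin flip combined with the time shift by $\pi/2$. So the functions $p_x$ in (\ref{mean}) belong to $\cE$. Next, for $-N\leq j<N$ and $a\in F$, define
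$$(X_{j,a}\sigma)_{(\xi,k),i}=\begin{cases}\sigma_{(\xi+a\delta_j,k),i}&\mbox{if }k>j,\\ (-1)^{[\xi_j,a]}\,\sigma_{(\xi,k),i}&\mbox{if }k\leq j.\end{cases}$$
This map preserves the Hamiltonian. Indeed, it permutes the blocks lying at heights greater than $j$. It multiplies all the spins of a block lying at heights at most $j$ by a common sign. For a block between heights $j$ and $j+1$, use $[u,v+a]=[u,v]+[u,a]$. The map also preserves the clock rates and the external fields, since it permutes $S_k$ for $k>j$ and acts trivially on $S_k$ for $k\leq j$. Therefore it preserves $\nu_t$.

These permutations act transitively on $S_k$. So for $g\in S_k$ the function $p_{g,i}$ depends only on $k$ and $i$. We write it $p_{k,i}$, and set $p_k=p_{k,1}$.

{\em The mean fields.} Let $g\in S_k$ with $0\leq k\leq N$. Its lower neighbors are indexed by $u\in F$. If $u\neq0$, choose $a$ with $[u,a]=1$. Then $X_{k-1,a}$ reverses the spins of that neighbor, so they have mean zero. Hence $|\nu_t(h_g^\downarrow)|\leq8/b$.

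If $k<N$, the upper neighbors of $g$ lie in $S_{k+1}$, and all the couplings to them equal $4/b$. By (\ref{mean}), $\nu_t(h_g^\uparrow)$ equals $4R_1p_{k+1,1}$ in Example \ref{ex1} and $4(R_2p_{k+1,2}-R_1p_{k+1,1})$ in Example \ref{ex2}. If $k=N$, then $h_g^\uparrow=0$.

By Lemma \ref{poincare} $(iii)$, $h_g^\uparrow$ and $h_g^\downarrow$ have variance at most $256/b$. Since $\tanh$ is $1$-Lipschitz,
$$\big|p_{k,i}(t)-\tanh\big(\nu_t(h_g^\uparrow)+\lambda_k(t)\big)\big|\leq40/\sqrt b .$$
In particular $\|p_{k,1}-p_{k,2}\|\leq80/\sqrt b$ in Example \ref{ex2}. Take $\cK=\cK_1$ in the first example and $\cK=\cK_2$ in the second. We obtain
$$\|p_k-\tanh(\Av_k\cK p+\lambda_k)\|\leq360/\sqrt b,$$
uniformly in $N$ and $\lambda$. For $b$ large, Proposition \ref{fixed} provides fields acting only at height $N$ for which $\|\Pi p_0\|\geq1/12$. Lemma \ref{limit}, with $o=(e,1)$, concludes the proof.
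\qed

\subsection{Uniqueness of the Gibbs measure}
We first need an estimate in a single block. Choose any set of vertices of the block, called {\em active}, and give them spins $\tau_y=\pm1$. Couple active lower and upper vertices indexed by $u$ and $v$ with strength $\frac{16}b\chi(u+v)$. Let $\langle\cdot\rangle$ denote expectation for this finite Ising model, with no external field.

\begin{lemma}
\label{cavity}
Let $X=\sum_yv_y\tau_y$, where $m\leq b$ of the coefficients equal $\pm16/b$ and the others vanish. Then, uniformly in all these choices,
$$\log\langle\cosh X\rangle=\frac{128\,m}{b^2}+O(b^{-3/2}).$$
\end{lemma}
\prf
For $b$ large this model is weakly coupled, with $B=16$ and $\kappa=16/\sqrt b$. Its periodic regime for $\lambda=0$ is its Gibbs measure, so Lemma \ref{poincare} applies to $\langle\cdot\rangle$. Odd functions have mean zero, and $|v|^2=256m/b^2=O(1/b)$.

Let $h_y$ be the local fields and $Y=\sum_yv_y\tanh h_y$. Since $X-v_y\tau_y$ does not depend on $\tau_y$,
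\begin{align*}
\langle X^2\rangle&=|v|^2+\sum_yv_y\big\langle(X-v_y\tau_y)\tanh h_y\big\rangle\\
&=|v|^2+\langle XY\rangle-\sum_yv_y^2\langle\tau_y\tanh h_y\rangle .
\end{align*}
Lemma \ref{poincare} gives $\langle X^2\rangle\leq8|v|^2$, $\langle Y^2\rangle\leq32\kappa^2|v|^2$ and $\langle h_y^2\rangle\leq8\kappa^2$. Hence $\langle X^2\rangle=|v|^2(1+O(\kappa))$.

Moreover $\partial_y(X^2)=2v_y(X-v_y\tau_y)$, so Lemma \ref{poincare} $(iii)$ applied to $X^2$ gives $\langle X^4\rangle=O(|v|^4)$. As $|X|\leq16$, it follows that $\langle\cosh X\rangle=1+|v|^2/2+O(b^{-3/2})$.
\qed

\begin{theorem}
\label{thm:unique}
For $b$ large, Example \ref{ex2} has a unique Gibbs measure $\mu$. It has a spectral gap, and $|\nu P_tf-\mu(f)|\leq3e^{-t/2}\Delta(f)$ for every shift-invariant $\nu$ and local $f$.
\end{theorem}
\prf
Use the coordinates $\zeta_g=\sigma_{g,1}\sigma_{g,2}$ and $\tau_g=\sigma_{g,2}$. If $\zeta_g=1$, then $(\alpha_g,\beta_g)=(2\tau_g,0)$, and we declare $g$ active in the block where it is lower. If $\zeta_g=-1$, then $(\alpha_g,\beta_g)=(0,2\tau_g)$, and we declare $g$ active in the block where it is upper. Each vertex is active in exactly one block. Given $\zeta$, the Hamiltonian (\ref{Hlamp}) is therefore a sum of finite, non-interacting models of the type just considered.

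Let $\mu$ be a Gibbs measure. Under $\mu$ the conditional law of $\tau$ given $\zeta$ is the product of these finite Gibbs measures. So it suffices to determine the law of $\zeta$.

Let $\cB$ and $\cB'$ be the blocks in which $g$ is lower and upper. Condition on $(\zeta_{g'})_{g'\neq g}$, and sum over $\tau_g$ and the active spins of $\cB$ and $\cB'$. This gives
$$\frac{\mu(\zeta_g=1\mid\zeta_{g'},\,g'\neq g)}{\mu(\zeta_g=-1\mid\zeta_{g'},\,g'\neq g)}=\frac{\langle\cosh X\rangle_{\cB}}{\langle\cosh X'\rangle_{\cB'}} .$$
Here the expectations refer to the two block models without $g$, and $X,X'$ are the fields that they would exert on $\tau_g$. By Lemma \ref{cavity} the logarithm of this ratio is $128(m-m')/b^2+O(b^{-3/2})$, where $m$ and $m'$ count the active neighbors of $g$ in $\cB$ and $\cB'$.

The ratio depends on fewer than $4b$ variables $\zeta_{g'}$. Changing one of them changes the conditional law of $\zeta_g$ by $O(b^{-3/2})$ in total variation. The sum of these influences is thus $O(b^{-1/2})$, uniformly in $g$. Dobrushin's theorem (\cite{Geo}, Theorem 8.7) states that a finite range specification has a unique Gibbs measure when the supremum of this sum is less than one. This proves uniqueness.

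Being unique, $\mu$ is shift-invariant and is the limit of the finite volume Gibbs measures. By Lemma \ref{poincare} $(iii)$, $\Var_\mu(f)\leq8\mu(|\nabla f|^2)$ for local $f$. This is a spectral gap, since the flip rates are bounded below. The last assertion follows from Proposition \ref{conv} $(ii)$.
\qed

Theorems \ref{thm:lamp} and \ref{thm:unique} prove Theorem A, $(i)$ and $(ii)$.

\section{Groups with a Free Subsemigroup}
\label{sec:free}
A general group has no analogue of the symmetries $X_{j,a}$. We replace them by additional spins, which tell each vertex of a tree where its parent is. These spins are in turn maintained by the children of the vertex. The tree is then part of the configuration, and the Hamiltonian remains homogeneous.

\subsection{The model}
Suppose that two elements of $G$ generate a free subsemigroup. Let $n$ be a large power of $2$. Let $W\subset G$ be the set of words of length $n-2$ in these two elements, identified with $\{-1,1\}^{n-2}$. Set
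$$b=|W|=2^{n-2},\qquad J=2\log n,\qquad\eta=(2Jn+4)/b .$$
Fix a map $j:W\to\{1,\ldots,n\}$ whose fibers all have $b/n$ elements. Distinct finite sequences of elements of $W$ have distinct products. These products thus form a $b$-ary tree rooted at $e$, in which the children of $g$ are the elements $gw$, $w\in W$.

Let $I=\{0,\ldots,n\}$, with all clock rates equal to one. We call $\sigma_{g,0}$ the {\em color} of $g$ and $(\sigma_{g,1},\ldots,\sigma_{g,n})$ its {\em address}. Let $\iota_g(w)$ be the indicator of the event
$$(\sigma_{g,1},\ldots,\sigma_{g,n-2})=w\quad\mbox{and}\quad\sigma_{g,n}=1 .$$
Define
$$H=J\sum_g\sum_{i=1}^n\sigma_{g,i}-\frac1b\sum_g\sum_{w\in W}\iota_{gw}(w)\Big[Jn\,(1+\sigma_{gw,n-1})\,\sigma_{g,j(w)}+4\,\sigma_{g,0}\,\sigma_{gw,0}\Big].$$
Let $U_y$ be the sum of the terms of the double sum for which $gw=y$, including the factor $-1/b$. At most one of them is nonzero, so $|U_y|\leq\eta$. Consequently $|h_x-h_x^\uparrow|\leq\eta$, where
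\begin{align}
h^\uparrow_{g,0}&=\frac4b\sum_{w\in W}\iota_{gw}(w)\,\sigma_{gw,0},\label{color}\\
h^\uparrow_{g,i}&=-J+\frac{Jn}b\sum_{w:\,j(w)=i}\iota_{gw}(w)(1+\sigma_{gw,n-1})\in[-J,J],\quad 1\leq i\leq n.\label{address}
\end{align}
The same holds for the restriction to a finite set, with the absent terms omitted.

\begin{lemma}
\label{weak}
For $n$ large, the model and its restrictions driven by fields bounded by $2J+9$ are weakly coupled, with $\kappa=O(n^22^{-n/2})$.
\end{lemma}
\prf
The function $U_y$ is affine in the spins not located at $y$. Hence $D=D'+D''+(D'')^T$, where for $x$ located at $y$, the entry $-\partial_x\partial_{x'}U_y$ is put in $D'$ if $x'$ is located at $y$, and in $D''$ otherwise. All these entries are bounded by $\eta$.

The matrix $D'$ is block diagonal, so $\|D'\|\leq(n+1)\eta$. Each row of $D''(\sigma)$ has at most four nonzero entries: the two values of $\sigma_x$ select at most two words $w$, and each word involves two spins at $yw^{-1}$. Each column has at most $b(n+1)$ nonzero entries. By Schur's test $\|D''\|\leq2\eta\sqrt{b(n+1)}$. This gives the bound on $\kappa$. Finally, one can take $B=3J+14$, so that $e^B=O(n^6)$.
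\qed

\subsection{Stability of the addresses}
Let $\cT_N$ be the tree above truncated at depth $N\geq1$. Let $\Lambda_N\supset\cT_N$ be finite sets increasing to $G$. We define reference addresses $\sigma^*$ on $\Lambda_N$. The root and the elements outside $\cT_N$ have address $(-1,\ldots,-1)$. Recursively, for $g\in\cT_{N-1}$ and $w\in W$, the address of $gw$ is
$$(w,\ \sigma^*_{g,j(w)},\ 1).$$
In the reference configuration, $\iota_{gw}(w)=1$ if and only if $g\in\cT_{N-1}$.

Drive the restriction to $\Lambda_N$ as follows. To each address spin $x$ of a leaf of $\cT_N$, apply the constant field $\lambda_x=J(1+\sigma_x^*)$. To the color of each $g\in\cT_N$, apply a field $\lambda_g\in\cE$ with $\|\lambda_g\|\leq9$. All the other external fields are zero. By (\ref{address}), for every address site $x$,
\begin{equation}
\label{ref}
h_x^\uparrow(\sigma^*)+\lambda_x=J\sigma_x^* .
\end{equation}

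\begin{lemma}
\label{stable}
For $n$ large, independently of $N$ and of the color fields, the periodic regime satisfies $\nu_t(\sigma_x\neq\sigma_x^*)\leq2n^{-2}$ for all $t$ and all address sites $x$.
\end{lemma}
\prf
Start the process at time $s$ from a configuration having the reference addresses. Let $\theta_x(t)$ be the probability that $\sigma_x\neq\sigma^*_x$ at time $t$, and $\theta=\max_x\theta_x$.

Suppose that $\theta(t)\leq1/(8n)$. Each summand in (\ref{address}) lies in $\{0,2\}$, and differs from its reference value with probability at most $n\theta(t)$. By (\ref{ref}), the mean of $\sigma_x^*(h_x+\lambda_x)$ is at least
$$J-2Jn\theta(t)-\eta\geq\tfrac34J-\eta\geq\tfrac12J+1 .$$
Its variance is at most $8\kappa^2$ by Lemma \ref{poincare} $(iii)$. By Chebyshev's inequality it exceeds $J/2$ with probability at least $1-8\kappa^2$. Hence
$$\dot\theta_x=-\theta_x+{\mathbf E}\,\frac{1-\tanh(\sigma_x^*(h_x+\lambda_x))}2\leq-\theta_x+e^{-J}+8\kappa^2\leq-\theta_x+2n^{-2}.$$
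Since $\theta(s)=0$ and $2n^{-2}<1/(8n)$, continuity shows that $\theta(t)\leq2n^{-2}$ for all $t\geq s$. Now let $s\to-\infty$.
\qed

\subsection{Oscillation and growth}
\begin{theorem}
\label{thm:free}
For $n$ large, the model is oscillating.
\end{theorem}
\prf
For $g\in\cT_N$ let $p_g=p_{g,0}$ be given by (\ref{mean}). The driven system is invariant under the flip of all colors combined with the time shift by $\pi/2$. So $p_g\in\cE$.

By Lemma \ref{stable}, each indicator in (\ref{color}) differs from its reference value with probability at most $2/n$. That value is $0$ if $g$ is a leaf and $1$ otherwise. With (\ref{mean}), this gives
$$\big|\nu_t(h_{g,0})-(\Av_g\cK_1p)(t)\big|\leq8/n+\eta .$$
Since $h_{g,0}$ has variance at most $8\kappa^2$,
$$\|p_g-\tanh(\Av_g\cK_1p+\lambda_g)\|\leq8/n+\eta+3\kappa ,$$
which is less than $1/300$ for $n$ large. By Proposition \ref{fixed}, the color fields can be chosen to vanish except at the leaves, with $\|\Pi p_e\|\geq1/12$. All the external fields then act at depth $N$. A given element of $G$ has depth $N$ for at most one value of $N$, so Lemma \ref{limit} applies.
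\qed

\begin{corollary}
Let $G$ be finitely generated, and either elementary amenable or linear. If $G$ is virtually nilpotent, all its weakly coupled homogeneous models are ergodic. Otherwise one of them is oscillating.
\end{corollary}
\prf
Virtually nilpotent groups have polynomial growth, so Proposition \ref{conv} $(i)$ applies to them. Chou \cite{Chou} proved that a finitely generated elementary amenable group is virtually nilpotent or contains a free subsemigroup on two generators. Tits \cite{Tits} proved that a finitely generated linear group is virtually solvable, hence elementary amenable, or contains a non-abelian free group. We conclude by Lemma \ref{weak} and Theorem \ref{thm:free}.
\qed

This completes the proof of Theorem A.

\subsection{Open questions}
By Proposition \ref{conv}, an oscillating homogeneous model on a group of subexponential growth cannot be weakly coupled. A different mechanism would be needed there.

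\paragraph{Question} Does some group of subexponential growth, and in particular some $\ZZ^d$ with $d\geq3$, carry a homogeneous stochastic Ising model with a non-Gibbs stationary measure?

\medskip
The oscillation in Example \ref{ex2} uses $r_1\neq r_2$. A positive answer to the next question would show that ergodicity is not determined by the interaction alone.

\paragraph{Question} Is Example \ref{ex2} ergodic for large $b$ when the two clock rates are equal?

\section{Appendix}
\subsection{Proof of Lemma \ref{poincare}}
$(i)$ Let $T_y=\tanh(h_y+\lambda_y)$. Flipping $\sigma_x$ changes $h_y$ by $-2\sigma_xD_{xy}$. Since $|\tanh'|\leq1$ and $|\tanh''|\leq1$, we get $|M_{xy}|\leq|D_{xy}|$ and
$$|M_{xy}-D_{xy}(1-T_y^2)|\leq D_{xy}^2 .$$
The row and column sums of $(D_{xy}^2)$ are at most $\kappa^2$. By Schur's test, $\|M\|\leq\kappa+\kappa^2\leq2\kappa$.

$(ii)$ Fix $t$ and let $u=P_{s,t}f$, so that $(\frac{d}{ds}+L_s)u=0$. Set $u_x=\partial_xu$, $u_{xy}=\partial_x\partial_yu$ and $\Gamma=\sum_xu_x^2$. Note that $u_{xx}=0$. We use the identities
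$$\partial_x(\phi\psi)=\phi\,\partial_x\psi+\psi\,\partial_x\phi-2\sigma_x\,\partial_x\phi\,\partial_x\psi,$$
\begin{equation}
\label{carre}
L_s(\phi^2)=2\phi L_s\phi+4\sum_yc_y(\partial_y\phi)^2,
\end{equation}
where $c_y=\frac{r_y}2(1-\sigma_yT_y)$. Applying $\partial_x$ to the equation for $u$ gives
$$\Big(\frac d{ds}+L_s\Big)u_x=r_xu_x-\sum_yr_yM_{xy}\,(u_y-2\sigma_xu_{xy}).$$
Therefore
\begin{align*}
\Big(\frac d{ds}+L_s\Big)\Gamma={}&2\sum_xr_xu_x^2-2\sum_{x,y}r_yM_{xy}u_xu_y\\
&+4\sum_{x,y}\big(c_yu_{xy}^2+r_yM_{xy}\sigma_xu_xu_{xy}\big).
\end{align*}
The first term is at least $2\Gamma$. By $(i)$ the second is at least $-8\kappa\Gamma$. Completing the square bounds the third from below by $-\sum_{x,y}r_y^2M_{xy}^2u_x^2/c_y$. Since $c_y\geq r_ye^{-2B}/2$ and $\sum_yM_{xy}^2\leq\kappa^2$, this is at least $-4e^{2B}\kappa^2\Gamma$. By Hypothesis \ref{hyp},
$$\Big(\frac d{ds}+L_s\Big)\Gamma\geq(2-8\kappa-4e^{2B}\kappa^2)\,\Gamma\geq\Gamma .$$
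Thus $e^{-s}\Gamma(s,\sigma(s))$ is a submartingale, which proves $(ii)$.

$(iii)$ Start from a deterministic configuration at time $s_0$, and let $\nu$ be the law at time $t$. By (\ref{carre}), the bound $c_y\leq2$ and $(ii)$,
$$\Var_\nu(f)=\int_{s_0}^t{\mathbf E}\Big[4\sum_yc_yu_y^2\,(s,\sigma(s))\Big]ds\leq8\,\nu(|\nabla f|^2)\int_{s_0}^te^{-(t-s)}ds .$$
The last integral is at most one. The statement for the periodic regime follows by letting $s_0\to-\infty$.
\qed

\end{document}
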